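\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\od}{\overset{d}{=}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\tp}{\overset{P}{\to}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On the local behaviour of absorption times of death Markov chains
and the profile of Markov branching trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n$ be the absorption time of a death Markov chain started at $n$.
If macroscopic jumps occur with probability of order $1/a_n$, where $a_n$
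varies regularly with index $\gamma>0$, then $X_n/a_n$ is known to converge
in law to an exponential integral of a subordinator.

We prove the corresponding local limit theorem, under a mixing condition and
a bound on very large jumps. For random walks with a barrier whose steps have
a regularly varying tail of index in $(-1,0)$, the local theorem holds away
from the origin if and only if the steps are aperiodic.

The main result is a limit theorem for the profile of Markov branching trees
with $0<\gamma<1$. The rescaled numbers of leaves at the successive heights
converge to the local time of a self-similar fragmentation tree. Under a
condition on the degrees, which involves a sharp exponent, the convergence is
uniform, the local time is H\"older continuous, and the width converges with
all its moments.

The results apply to the number of collisions in coalescents with dust and to
all binary sampling consistent trees with a regularly varying dislocation
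measure, including those of Aldous and of Ford.
\end{abstract}

\section{Introduction and main results}\label{intro}
Let $\{Z_k:k\geq 0\}$ be a death Markov chain on $\mn=\{1,2,\ldots\}$. By this
we mean that its transition matrix $\pi=(\pi_{ij})$ satisfies $\pi_{11}=1$ and
$\pi_{ij}=0$ for $j\geq i\geq 2$. Denote by $X_n$ the number of steps needed to
get from $n$ to $1$, and by $I_n$ the first decrement. Then $X_1=0$ and
$$
X_n\ \od\ X_{n-I_n}+1,\quad n\geq 2,
$$
with $I_n$ independent of the $X_j$ on the right-hand side.

Iksanov and M\"ohle \cite{IM} studied the random walk with a barrier, for which
\begin{equation}\label{barrier}
\pi_{n,n-k}\ =\ \frac{p_k}{p_1+\cdots+p_{n-1}},\qquad p_k=\mmp\{\xi=k\},\quad p_1>0,
\end{equation}
for an $\mn$-valued random variable $\xi$. They showed that, if
$a_n=1/\mmp\{\xi\geq n\}$ varies regularly with index in $(0,1)$, then $X_n/a_n$
converges to an exponential integral of a subordinator. Haas and Miermont
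\cite{HM11} found the general form of this result. Suppose that $a_n$ varies
regularly with index $\gamma>0$ and that
\begin{equation}\label{H}
a_n\sum_{j}\pi_{nj}\Big(1-\frac jn\Big)\delta_{j/n}\ \Rightarrow\ \mu,
\quad n\to\infty,
\end{equation}
for a finite measure $\mu\neq 0$ on $[0,1]$. By Theorem 2 in \cite{HM11},
\begin{equation}\label{weak}
\frac{X_n}{a_n}\ \dod\ X_\infty:=\int_0^\infty e^{-\gamma U_t}\,dt,
\quad\text{and all positive moments converge},
\end{equation}
where $U$ is a possibly killed subordinator with Laplace exponent
$s\mapsto\int(1-x^s)(1-x)^{-1}\mu(dx)$. Further weak limit theorems for
absorption times are given in \cite{AM,BK}.

These results give no information on the individual probabilities
$\mmp\{X_n=k\}$. Such information is needed in the best known application of
(\ref{weak}), where $X_n$ is the height of a random leaf in a Markov branching
tree. The scaling limits of these trees were found in \cite{HMPW,HM12}, but
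convergence as metric measure spaces does not control the number of leaves at
a given height (the \emph{profile}) or its maximum (the \emph{width}).
Convergence of the profile was conjectured for conditioned Galton--Watson
trees by Aldous \cite{Ald91} and proved in \cite{DG97}; see also
\cite{Kers,PitSDE}. Unordered trees were treated in \cite{DG10}. These proofs
use generating functions or codings by random walks, and the limits are local
times of Brownian or stable trees. To our knowledge, neither a local version of
(\ref{weak}) nor a limit theorem for the profile or the width is available in
the general setting. For the limiting trees, Haas \cite{Haas} showed under
additional conditions that a square integrable local time exists if $\gamma<1$
and that there is no local time if $\gamma\geq 1$.

We use two assumptions besides (\ref{H}). The first one limits the jumps to
very low states: for some $\alpha>0$ and $C<\infty$,
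\begin{equation}\label{N}
a_n\sum_{j\leq xn}\pi_{nj}\ \leq\ Cx^\alpha,\qquad n\geq 2,\ 0<x\leq 1/2.
\end{equation}
The second one says that the position of the chain does not reveal the exact
time: for every $t>0$,
\begin{equation}\label{S}
\lim_{\delta\downarrow 0}\ \limsup_{n\to\infty}\ \max_{0\leq h\leq\delta a_n}
\big\|\pi^{\lfloor ta_n\rfloor+h}(n,\cdot)-\pi^{\lfloor ta_n\rfloor}(n,\cdot)\big\|
\ =\ 0.
\end{equation}
Here $\pi^m$ is the $m$-step transition matrix and $\|\cdot\|$ is the
$\ell^1$-norm. No rate of convergence is required. Section \ref{coupl} gives
two criteria for (\ref{S}). The first applies, for instance, if
$na_n\pi_{n,\lfloor nx\rfloor}$ converges locally uniformly to a continuous
non-integrable function on $(0,1)$.

\begin{thm}\label{llt}
Suppose (\ref{H}), (\ref{N}) and (\ref{S}) hold. Then $X_\infty$ has a bounded
H\"older continuous density $f$ on $\mr$, and
$$
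\lim_{n\to\infty}\ \sup_{k\in\mz}\big|a_n\mmp\{X_n=k\}-f(k/a_n)\big|\ =\ 0.
$$
\end{thm}

For the model of \cite{IM} no local regularity of $(p_k)$ is needed.

\begin{thm}\label{lltbar}
Suppose (\ref{barrier}) holds and $a_n:=1/\mmp\{\xi\geq n\}$ varies regularly
with index $\gamma\in(0,1)$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] The greatest common divisor of $\{k-1:p_k>0\}$ is $1$.
\item[(ii)] $X_\infty$ has a density $f$, continuous on $(0,\infty)$, such that,
for every $t>0$,
$\sup_{k\geq ta_n}|a_n\mmp\{X_n=k\}-f(k/a_n)|\to 0$ as $n\to\infty$.
\end{enumerate}
\end{thm}

We turn to trees. For every $n\geq 2$ let
$\lambda^{(n)}=(\lambda_1\geq\lambda_2\geq\cdots)$ be a random partition of $n$
with at least two parts. The Markov branching tree $T_n$ with $n$ leaves is
defined recursively. The tree $T_1$ is a single vertex. For $n\geq 2$ the root
of $T_n$ has one child for each part of $\lambda^{(n)}$, and these children
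carry conditionally independent copies of $T_{\lambda_1},T_{\lambda_2},\ldots$
The height of a uniformly chosen leaf is the absorption time $X_n$ of the chain
with
\begin{equation}\label{tagged}
\pi_{nj}\ =\ \frac jn\,\me\,\#\{i:\lambda^{(n)}_i=j\}.
\end{equation}

Let $\mathcal S$ be the space of sequences $s_1\geq s_2\geq\cdots\geq 0$ with
sum at most $1$, with the product topology. A \emph{dislocation measure} is an
infinite measure $\nu$ on $\mathcal S$, carried by
$\{s_1<1,\ \sum_i s_i=1\}$, with $\int(1-s_1)\nu(ds)<\infty$. The hypothesis of
\cite{HM12} is that $a_n$ varies regularly with index $\gamma>0$ and that, for
all continuous $\varphi$ on $\mathcal S$,
\begin{equation}\label{HT}
a_n\me\big[(1-\lambda^{(n)}_1/n)\,\varphi(\lambda^{(n)}/n)\big]
\ \to\ \int(1-s_1)\varphi(s)\,\nu(ds).
\end{equation}
By Theorem 5 in \cite{HM12}, it implies that $T_n$, with distances divided by
$a_n$ and with the uniform measure on the leaves, converges in law to the
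fragmentation tree $\mathcal T$ with parameters $(-\gamma,\nu)$ of \cite{HM04},
in the rooted Gromov--Hausdorff--Prokhorov topology. Let $M$ be the image of
the mass measure of $\mathcal T$ under the distance to the root.

Denote by $L_n(k)$, $k\in\mz$, the number of leaves of $T_n$ at height $k$. Put
$$
W_n\ :=\ \max_kL_n(k),\qquad b_n\ :=\ n/a_n,
$$
and let $\ell_n$ be the piecewise linear function on $\mr$ with
$\ell_n(k/a_n)=L_n(k)/b_n$. The next theorem is our main result.

\begin{thm}\label{profile}
Suppose (\ref{HT}) holds with $\gamma\in(0,1)$, and the chain (\ref{tagged})
satisfies (\ref{N}) and (\ref{S}).
\begin{enumerate}
\item[(i)] Almost surely, $M$ has a density $\ell$. For some $p>1$,
$\ell_n\dod\ell$ in $L^p(\mr)$, jointly with the convergence of $T_n$.
\item[(ii)] Suppose in addition that, for some $\rho\in(0,1-\gamma)$ and all
large $p$,
\begin{equation}\label{D}
\sup_{n\geq 2}\ a_n\,\me\Big(\sum_{i\geq 2}(\lambda_i^{(n)}/n)^\rho\Big)^p
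\ <\ \infty.
\end{equation}
Then $\ell$ has a H\"older continuous version, and $\ell_n\dod\ell$ with respect
to the uniform norm on $\mr$, jointly with the convergence of $T_n$. Moreover,
$$
W_n/b_n\ \dod\ \max_t\ell(t),
$$
and all positive moments converge.
\end{enumerate}
\end{thm}

\begin{rem}
If the partitions have at most $D$ parts, then (\ref{D}) follows from
(\ref{HT}), since for $p\geq 1/\rho$ the $p$-th power is at most
$D^p(1-\lambda_1/n)$. In a binary tree the number of all vertices at height $k$
equals $\sum_{r\geq 0}2^{-r}L_n(k+r)$. Hence (ii) also holds for the profile and
the width counted by vertices, with $2\ell$ in place of $\ell$.
\end{rem}

The exponent $1-\gamma$ in (ii) cannot be increased.

\begin{thm}\label{sharp}
Suppose (\ref{HT}) holds with $\gamma\in(0,1)$, and
$\nu\{\sum_is_i^\rho=\infty\}>0$ for some $\rho>1-\gamma$. Then
$W_n/b_n\tp\infty$.
\end{thm}

The proofs have three ingredients.

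(a) By (\ref{S}), $\mmp\{X_n=k\}$ is close to its own average over nearby values
of $k$, provided that $k$ is at least of order $a_n$. The error is a small
multiple of the same quantity at time $k/2$, maximized over the initial state.
This step is in the spirit of the zero--two law \cite{OS}.

(b) For smaller $k$ we use an explicit supersolution of the backward equation.
An induction on $k$ combines (a) and (b) into H\"older bounds for
$\mmp\{X_n=k\}$.

(c) We cut the tree at the vertices where the number of leaves first drops
below $\eps n$. The conditional mean of the profile is controlled by the
H\"older bounds. The fluctuation around it is a sum of many small independent
terms, which gives a contraction for the moments. Contraction arguments for
profiles of trees of logarithmic height appear in \cite{DJN}.

Section \ref{point} carries out (a) and (b), and Section \ref{proofllt} proves
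Theorems \ref{llt} and \ref{lltbar}. The criteria for (\ref{S}) are in Section
\ref{coupl}. Section \ref{moments} carries out (c), and Section \ref{proofprof}
proves Theorems \ref{profile} and \ref{sharp}. Applications are given in Section
\ref{appl}, and Section \ref{general} lists what remains open.

\section{Results on $\mmp\{X_n=k\}$}\label{point}
\subsection{Preliminaries}
The letters $c$ and $C$ denote positive constants which may change from line to
line. Fix $0<\gamma_1<\gamma<\gamma_2$. By the representation theorem
(\cite{BGT}, Theorem 1.3.1), we can replace $a_n$ by an asymptotically
equivalent sequence such that
\begin{equation}\label{potter}
(j/n)^{\gamma_2}\ \leq\ a_j/a_n\ \leq\ (j/n)^{\gamma_1},\qquad 1\leq j\leq n.
\end{equation}
This affects neither our hypotheses nor our conclusions.

Assume (\ref{H}). Then $\me I_n\leq Cn/a_n$. Stopping the chain when it enters
$[1,x]$ and applying Markov's inequality gives
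\begin{equation}\label{exit}
\mmp\{Z_m\leq x\mid Z_0=i\}\ \leq\ \frac{Cmn}{(i-x)a_n},\qquad n/2\leq x<i\leq n.
\end{equation}
By (\ref{weak}), $\me X_n^q\leq C_qa_n^q$ for all $q>0$.

Write $f_n(k):=\mmp\{X_n=k\}$, $k\in\mz$, and
$\Delta_hg(k):=g(k+h)-g(k)$. By the Markov property, both $u(n,k)=f_n(k)$ and
$u(n,k)=\Delta_hf_n(k)$, $h\in\mn$, satisfy
\begin{equation}\label{back}
u(n,k+m)\ =\ \sum_j\pi^m(n,j)\,u(j,k),\qquad u(1,k)=0,\qquad k\geq 1,\ m\geq 0.
\end{equation}

\subsection{An averaging inequality and a supersolution}
\begin{lemma}\label{aver}
Suppose (\ref{H}) and (\ref{S}) hold. For all $\eps,t_0>0$ there are $\delta>0$
and $r_0\geq 2$ such that
\begin{equation}\label{tv}
\big\|\pi^{\lfloor r/2\rfloor+h}(j,\cdot)-\pi^{\lfloor r/2\rfloor}(j,\cdot)\big\|
\ \leq\ \eps,\qquad 0\leq h\leq\delta r,
\end{equation}
whenever $r\geq r_0$ and $t_0a_j\leq r$.
\end{lemma}
\begin{proof}
The norm is at most $2\mmp\{X_j>\lfloor r/2\rfloor\}\leq Ca_j/r$. This settles
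the case $a_j\leq r/R$, for a large $R$. If $r/R<a_j\leq r/t_0$, then $j$ is
large when $r_0$ is, $h\leq\delta Ra_j$, and
$\lfloor r/2\rfloor\geq\lfloor t_0a_j/2\rfloor$. Since
$\|\pi^{m+h}(j,\cdot)-\pi^m(j,\cdot)\|$ is non-increasing in $m$, it remains to
apply (\ref{S}) with $t=t_0/2$.
\end{proof}

If $u$ satisfies (\ref{back}), then (\ref{tv}) implies
\begin{equation}\label{osc}
|u(j,r+h)-u(j,r)|\ \leq\ \eps\sup_i|u(i,\lceil r/2\rceil)|,\qquad 0\leq h\leq\delta r.
\end{equation}
Averaging over $h$ gives
\begin{equation}\label{mean}
|u(j,r)|\ \leq\ \frac1{\delta r}\Big|\sum_{0\leq h\leq\delta r}u(j,r+h)\Big|
+\eps\sup_i|u(i,\lceil r/2\rceil)|.
\end{equation}

\begin{lemma}\label{super}
Suppose (\ref{H}) and (\ref{N}) hold. There are $\eta\in(0,1)$ and $t_0>0$ with
the following properties. First,
\begin{equation}\label{Na}
\sum_{j:\,a_j\leq ya_n}\pi_{nj}\ \leq\ Cy^\eta/a_n,\qquad n\geq 2,\ 0<y\leq 1/2.
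\end{equation}
Second, for $\beta\in[0,\eta/2]$, the function
$$
F_\beta(j,r)\ :=\ r^{-1-\beta}\min\Big(\frac r{t_0a_j},1\Big)^{1+\eta}
$$
satisfies $\sum_j\pi_{nj}F_\beta(j,r-1)\leq F_\beta(n,r)$ for $n\geq 2$ and
$2\leq r\leq t_0a_n$.
\end{lemma}
\begin{proof}
Put $\zeta:=a_n/a_{n-I_n}\geq 1$. By (\ref{potter}),
$\me(1-1/\zeta)\leq C\me I_n/n\leq C/a_n$. This gives (\ref{Na}) for $y$ bounded
away from $0$. For small $y$, (\ref{Na}) follows from (\ref{N}) and
(\ref{potter}), with $\eta:=\min(\alpha/\gamma_2,1/2)$.

On $\{\zeta\leq 2\}$ we have $\zeta^{1+\eta}-1\leq C(1-1/\zeta)$. Hence, for
$z\geq 1$,
$$
\me\min(\zeta,z)^{1+\eta}
\ \leq\ 1+\frac C{a_n}+2\int_2^{\max(z,2)}y^\eta\,\mmp\{\zeta>y\}\,dy
\ \leq\ 1+\frac{C_0z}{a_n}.
$$
Set $t_0:=\eta/(4C_0)$. Let $r\geq 1$ and $r+1\leq t_0a_n$, and take
$z=t_0a_n/r$. Then $F_\beta(j,r)/F_\beta(n,r)=\min(a_n/a_j,z)^{1+\eta}$, so that
$$
\frac{\sum_j\pi_{nj}F_\beta(j,r)}{F_\beta(n,r)}
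\ \leq\ 1+\frac\eta{4r}
\ \leq\ \Big(1+\frac1r\Big)^{\eta-\beta}
\ =\ \frac{F_\beta(n,r+1)}{F_\beta(n,r)}.\qedhere
$$
\end{proof}

\subsection{Uniform estimates}
Put $w(t):=(1+|t|)^{-2}$.
\begin{assertion}\label{holder}
Suppose (\ref{H}), (\ref{N}) and (\ref{S}) hold. Then, for all $j,h\in\mn$,
$k\in\mz$ and $\theta\in(0,\eta/2]$,
\begin{eqnarray}
f_j(k)&\leq&\frac C{a_j}\,w\Big(\frac k{a_j}\Big),\label{E1}\\
|\Delta_hf_j(k)|&\leq&\frac C{a_j}\Big(\frac h{a_j}\Big)^\theta
\Big[w\Big(\frac k{a_j}\Big)+w\Big(\frac{k+h}{a_j}\Big)\Big].\label{E2}
\end{eqnarray}
\end{assertion}
\begin{proof}
Take $t_0$ from Lemma \ref{super}, and then $\delta$ and $r_0$ from Lemma
\ref{aver} with $\eps=1/8$. The case $j=1$ is trivial.

\emph{Step 1.} We show by induction on $r\geq 1$ that, for a large $B$,
\begin{equation}\label{ind1}
f_j(r)\ \leq\ BF_0(j,r)\quad\text{for all }j.
\end{equation}
For $r=1$ this follows from $f_j(1)=\pi_{j1}$ and (\ref{Na}). Let $r\geq 2$. If
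$r\leq t_0a_j$, use (\ref{back}) with $m=1$ and Lemma \ref{super}. If
$r>t_0a_j$, then $F_0(j,r)=1/r$. In this case (\ref{ind1}) is trivial for
$r<r_0$, provided $B\geq r_0$. For $r\geq r_0$, (\ref{mean}) gives
\begin{equation}\label{key}
f_j(r)\ \leq\ \frac1{\delta r}+\frac18\cdot\frac{2B}r\ \leq\ \frac Br,
\end{equation}
provided $B\geq 2/\delta$.

\emph{Step 2.} Let $\beta:=\eta/2$. We show that, for a large $B'$ which does
not depend on $h$,
\begin{equation}\label{ind2}
|\Delta_hf_j(r)|\ \leq\ B'h^\beta F_\beta(j,r)\quad\text{for all $j$ and all }r\geq h.
\end{equation}
Note that $h^\beta F_\beta(j,r)=(h/r)^\beta F_0(j,r)$, and
$F_0(j,r+h)\leq 2F_0(j,r)$ for $r\geq h$. Thus (\ref{ind2}) follows from
(\ref{ind1}) for $h\leq r\leq r_0h$. For $r>r_0h$ we again use induction. If
$r\leq t_0a_j$, apply Lemma \ref{super}. Otherwise apply (\ref{mean}) to
$u=\Delta_hf$. The sum in (\ref{mean}) telescopes to a difference of two sums
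with $h$ terms, each term lying in $[0,B/r]$. Since $\lceil r/2\rceil\geq h$,
$$
|\Delta_hf_j(r)|\ \leq\ \frac{Bh}{\delta r^2}
+\frac18B'h^\beta\Big(\frac2r\Big)^{1+\beta}
\ \leq\ \frac{B'h^\beta}{r^{1+\beta}},
$$
provided $B'\geq 2B/\delta$.

\emph{Step 3.} We have $F_0(j,k)\leq C/a_j$, which gives (\ref{E1}) for
$k<\max(a_j,2)$. For larger $k$ use (\ref{back}) with $m=\lfloor k/2\rfloor$. It
shows that
$$
f_j(k)\ \leq\ \mmp\{X_j>m\}\,\frac{2B}k\ \leq\ \frac{Ca_j}{k^2}.
$$
This proves (\ref{E1}), and hence (\ref{E2}) for $h\geq a_j$.

Let $h<a_j$. It suffices to consider $\theta=\beta$ and $k>-h$. We use the bound
$F_0(j,r)\leq Cr^\beta a_j^{-1-\beta}$. If $k<2h$, then both $f_j(k)$ and
$f_j(k+h)$ are at most $Ch^\beta a_j^{-1-\beta}$ by (\ref{ind1}). If
$2h\leq k\leq a_j$, the same bound holds for $|\Delta_hf_j(k)|$ by (\ref{ind2}).
In both cases $w(k/a_j)\geq c$. Finally, if $k\geq\max(2h,a_j)$, then
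(\ref{back}) and (\ref{ind2}) give
$$
|\Delta_hf_j(k)|\ \leq\ C\,\mmp\{X_j>\lfloor k/2\rfloor\}\frac{h^\beta}{k^{1+\beta}}
\ \leq\ C\Big(\frac h{a_j}\Big)^\beta\frac{a_j}{k^2}.\qedhere
$$
\end{proof}

\section{Proofs of Theorems \ref{llt} and \ref{lltbar}}\label{proofllt}
\begin{proof}[Proof of Theorem \ref{llt}]
Consider the piecewise linear functions which take the value $a_nf_n(k)$ at
$k/a_n$. By Proposition \ref{holder} they are bounded by $Cw$ and uniformly
H\"older continuous. Hence they form a relatively compact set for the uniform
norm on $\mr$. By (\ref{weak}), each limit point is a continuous density of
$X_\infty$, so there is only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lltbar}]
If the greatest common divisor is $d>1$, then $X_n\equiv n-1$ modulo $d$, and
(ii) fails.

Assume (i). Relation (\ref{weak}) holds by \cite{IM}. We claim that (\ref{tv})
holds for all $j$, without the restriction $t_0a_j\leq r$. As in Lemma
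\ref{aver}, we may assume that $a_j>r/R$ for some fixed $R$.

Let $S_m$ be a random walk with steps distributed as $\xi$. Following \cite{IM},
construct the chain from these steps by discarding those which would lead out
of $\mn$. If $Z_0=j$, then $Z_m=j-S_m$ on $\{S_m<j\}$. By Karamata's theorem,
$$
\mmp\{S_m\geq j\}\ \leq\ m\,\me\min(\xi/j,1)\ \leq\ Cm/a_j.
$$
Take $t\in(0,1/2)$ and $m:=\lfloor t\min(r,a_j)\rfloor\leq\lfloor r/2\rfloor$.
Then the norm in (\ref{tv}) is at most
\begin{equation}\label{rw}
C(t+\delta R)+\sum_i|\mmp\{S_{m+h}=i\}-\mmp\{S_m=i\}|.
\end{equation}
By (i), $\xi$ has span $1$. Gnedenko's local limit theorem (\cite{IL}, Theorem
4.2.1) and Scheff\'e's lemma give
$\sum_i|\mmp\{S_m=i\}-d_m^{-1}g(i/d_m)|\to 0$, where $g$ is a stable density and
$d_m$ varies regularly. The sum in (\ref{rw}) is therefore small when $m$ is
large and $h/m$ is small. Choosing first $t$, then $\delta$, and then $r_0$
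proves the claim.

The induction (\ref{key}) now applies to all $j$ and gives $f_j(r)\leq B/r$.
Using the claim again, with arbitrary $\eps$, we obtain from (\ref{osc}) that
$|\Delta_hf_n(r)|\leq 2\eps B/r$ for $r\geq r_0(\eps)$ and
$h\leq\delta(\eps)r$. Thus, on each interval $[t,\infty)$ with $t>0$, the
interpolated functions $a_nf_n(a_n\,\cdot)$ are bounded, asymptotically
equicontinuous and uniformly small at infinity. We conclude as in the previous
proof.
\end{proof}

\section{Two couplings}\label{coupl}
The norm in (\ref{S}) is non-increasing in $t$. To verify (\ref{S}) it is
therefore enough to show that its left-hand side is at most $Ct$ for all small
$t$.

Our first criterion uses Nummelin's splitting \cite{Num}.

\begin{assertion}\label{doeblin}
Suppose (\ref{H}) holds and
$$
\lim_{\delta\downarrow 0}\ \liminf_{n\to\infty}\
a_n\sum_j\ \min_{(1-\delta)n\leq i\leq n}\pi_{ij}\ =\ \infty.
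$$
Then (\ref{S}) holds. In particular, this is so if there is a continuous
function $u\geq 0$ on $(0,1)$ with $\int_0^1u(x)\,dx=\infty$ such that
$\liminf na_n\pi_{nj}\geq u(x)$ whenever $n\to\infty$ and $j/n\to x\in(0,1)$.
\end{assertion}
\begin{proof}
Fix $\kappa>0$. For large $n$ we can partition $(n/2,n]$ into intervals
$J_1,\ldots,J_N$, with $N$ depending only on $\kappa$, and find probability
measures $\chi_l$ such that $\pi(i,\cdot)\geq(\kappa/a_n)\chi_l$ for all
$i\in J_l$. Construct the chain from $Z_0=n$ as follows. At each step from a
state in $J_l$, with probability $\kappa/a_n$ the next state is drawn from
$\chi_l$. Let $\tau$ be the first step at which this happens, and put
$$
v_l(k)\ :=\ \mmp\{\tau=k,\ Z_{k-1}\in J_l\}
\ =\ \frac\kappa{a_n}\mmp\{\tau\geq k,\ Z_{k-1}\in J_l\},\quad k\geq 1,
$$
and $v_l(k):=0$ for $k\leq 0$. The chain is monotone, so the set of those $k$
for which the last event occurs is a random interval. Therefore
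$\sum_k|\Delta_hv_l(k)|\leq 2\kappa h/a_n$. Since
$$
\pi^m(n,\cdot)\ =\ \sum_l\sum_{r\geq 0}v_l(m-r)\,\chi_l\pi^r
+\mmp\{Z_m\in\cdot\,,\ \tau>m\},
$$
we obtain
$$
\|\pi^{m+h}(n,\cdot)-\pi^m(n,\cdot)\|\ \leq\ 2N\kappa h/a_n+2\mmp\{\tau>m\}.
$$
By (\ref{exit}), $\mmp\{\tau>m\}\leq Cm/a_n+e^{-\kappa m/a_n}$. Hence the
left-hand side of (\ref{S}) is at most $Ct+2e^{-\kappa t}$, and $\kappa$ is
arbitrary.
\end{proof}

The second criterion needs no absolute continuity. Let $\omega$ be a measure on
$(0,1)$ such that $\omega([x,1))$ varies regularly at $0$ with index
$-\gamma\in(-1,0)$. Let $e\in\{0,1\}$, and let $B_{n,x}$ be binomially
distributed with parameters $n-1+e$ and $x$. Suppose that, for $n\geq 2$ and
$k\geq 1$,
\begin{equation}\label{mix}
\mmp\{I_n\geq k\}\ =\ \frac{A_n(k)}{A_n(1)},\qquad
A_n(k)\ :=\ \int\mmp\{B_{n,x}-e\geq k\}\,\omega(dx).
\end{equation}
By Karamata's theorem, $A_n(1)\sim\Gamma(1+e-\gamma)\,\omega([1/n,1))$. The
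coupling below is a multiscale version of Mineka's coupling \cite{Lind}. A
related construction for equations driven by L\'evy noise is given in \cite{LW}.

\begin{assertion}\label{binom}
Under (\ref{mix}), conditions (\ref{H}) and (\ref{S}) hold with
$a_n\sim A_n(1)$, and $\mu$ is the image of $x\,\omega(dx)$ under
$x\mapsto 1-x$. If $\omega([1-x,1))=O(x^{\alpha'})$ as $x\downarrow 0$ for some
$\alpha'>0$, then (\ref{N}) holds as well.
\end{assertion}
\begin{proof}
Condition (\ref{H}) follows from the law of large numbers and dominated
convergence, because $\me(B_{n,x}-e)^+\leq nx$ and
$m_1:=\int x\,\omega(dx)<\infty$.

To prove (\ref{N}), let $1/n\leq y\leq 1/2$ and $0<\alpha<\min(\alpha',1)$. The
variable $V:=n+e-B_{n,x}$ is one plus a binomial variable, and
$\me(n/V)\leq 1/(1-x)$. Hence $\mmp\{V\leq yn\}\leq y^\alpha(1-x)^{-\alpha}$,
which we use for $x\geq 1/4$. For $x<1/4$, Chebyshev's inequality gives
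$\mmp\{V\leq yn\}\leq 16x/n\leq 16xy$. Integration with respect to $\omega$
yields (\ref{N}).

We prove (\ref{S}) in three steps. Write $s:=\gamma_1$.

\emph{Step 1: estimates for the decrements.} The numbers $A_n(k)$ increase with
$n$, and
$$
\sum_kA_n(k)\leq nm_1,\qquad \sum_k(A_{n+1}(k)-A_n(k))\leq m_1.
$$
Furthermore,
$A_{n+1}(1)-A_n(1)=\int x\,\mmp\{B_{n,x}=e\}\,\omega(dx)\leq 2A_{n+1}(1)/n$. It
follows that
$$
\sum_k|\mmp\{I_{n+1}\geq k\}-\mmp\{I_n\geq k\}|\ \leq\ 3m_1/A_n(1).
$$
Thus, for states $i$ and $i-d$ in $(n/2,n]$, the quantile coupling $(I,I')$ of
$I_i$ and $I_{i-d}$ satisfies
\begin{equation}\label{W}
\me|I-I'|\ \leq\ Cd/a_n.
\end{equation}
Next, restrict the integral in (\ref{mix}) to $[1/n,2/n)$ and to $[3y/n,4y/n)$,
respectively. Regular variation and Chebyshev's inequality show that, for some
$\delta_0>0$, all large $n$ and $32\leq y\leq\delta_0n$,
\begin{equation}\label{ND}
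\min_{k=1,2}\mmp\{I_n=k\}\geq c,\qquad
\mmp\{2y<I_n<5y\}\geq c\,(n/y)^s/a_n.
\end{equation}

\emph{Step 2: one step of the coupling.} Let $1\leq d\leq\delta_1n$, where
$\delta_1$ is small, and put $y:=d/12$. If $y\geq 32$, define
$$
E_1:=\{2y<I<5y,\ |I-I'|\leq y\},\qquad E_2:=\{I=1,\ |I-I'|\leq y\}.
$$
If $y<32$, define $E_1:=\{I=I'=2\}$ and $E_2:=\{I=I'=1\}$. By (\ref{potter}),
$(n/d)^s/a_n$ is bounded. Hence (\ref{W}) and (\ref{ND}) give, for small
$\delta_1$ and large $n$,
$$
q\ :=\ \min(\mmp(E_1),\mmp(E_2))\ \geq\ c\,(n/d)^s/a_n.
$$
From the law of $(I,I')$ subtract $q$ times its conditional law given $E_1$ and
$q$ times its conditional law given $E_2$. Add $q$ times each of the two product
measures
$$
\mmp\{I\in\cdot\mid E_1\}\otimes\mmp\{I'\in\cdot\mid E_2\},\qquad
\mmp\{I\in\cdot\mid E_2\}\otimes\mmp\{I'\in\cdot\mid E_1\}.
$$
The result is a new coupling with the same marginals. Let $\Delta$ be the
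difference of its two coordinates. On the added part, which has mass $2q$, we
have $cd\leq|\Delta|\leq d$. By strict concavity,
$$
|d-\Delta|^s\ \leq\ d^s-sd^{s-1}\Delta-cd^s
$$
on that part. On the remaining part we use
$$
|d-\Delta|^s\ \leq\ d^s-sd^{s-1}\Delta+2sd^{s-1}|\Delta|.
$$
Both $|\me\Delta|$ and the integral of $|\Delta|$ over the remaining part are at
most $Cd/a_n$, by (\ref{W}). Decreasing $\delta_1$ if necessary, we obtain
\begin{equation}\label{lyap}
\me|d-\Delta|^s\ \leq\ d^s+\frac{Cd^s-cn^s}{a_n}\ \leq\ d^s-\frac{c'n^s}{a_n}.
\end{equation}

\emph{Step 3.} Start two copies of the chain at $n$ and $n-d$, where
$d\leq\min(\delta_1,1/4)n$. Couple them as in Step 2 until the first time $\tau$
at which they meet, or their distance exceeds $\delta_1n$, or one of them
leaves $(n/2,n]$. By (\ref{lyap}) and optional stopping,
$\me\tau\leq C(d/n)^sa_n$, and the distance at time $\tau$ exceeds $\delta_1n$
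with probability at most $C(d/n)^s$. Together with (\ref{exit}) this gives
$$
\|\pi^m(n-d,\cdot)-\pi^m(n,\cdot)\|\ \leq\ Cm/a_n+C(d/n)^s(1+a_n/m).
$$
Take $m=\lfloor ta_n\rfloor$ and average with respect to the law of $d=n-Z_h$,
where $Z_0=n$. By (\ref{exit}), $\mmp\{d>xn\}\leq C\delta/x$ for
$h\leq\delta a_n$ and $0<x\leq 1/2$. Hence the left-hand side of (\ref{S}) is at
most $Ct$.
\end{proof}

\section{Results on the profile}\label{moments}
In this section the hypotheses of Theorem \ref{profile} are in force. We choose
$\gamma_2<1$ in (\ref{potter}), and $\gamma_2<1-\rho$ if (\ref{D}) holds. Then
$b_j/b_n\leq(j/n)^{1-\gamma_2}$ for $j\leq n$.

The chain (\ref{tagged}) satisfies (\ref{H}). Indeed, for $g\in C[0,1]$ the
function $s\mapsto\sum_is_i(1-s_i)g(s_i)/(1-s_1)$ is bounded on $\{s_1<1\}$, and
it is continuous at every point of this set with $\sum_is_i=1$. So it can be
used in (\ref{HT}). Consequently Proposition \ref{holder} applies to
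$\me L_n(k)=nf_n(k)$.

We write $\|\cdot\|_p$ for the norm in $L^p(\mmp)$.

\subsection{A decomposition}
For a vertex $v$ let $|v|$ be its height and let $n_v$, its \emph{size}, be the
number of leaves in its subtree. Let $0<\eps\leq 1/2$ and $n\geq 1/\eps$. Denote
by $\cL$ the set of vertices of size at most $\eps n$ whose parent has size
greater than $\eps n$. Let $\cG$ be generated by the tree pruned at $\cL$,
together with the sizes of its vertices. Given $\cG$, the subtrees rooted at
$v\in\cL$ are independent copies of $T_{n_v}$. If $L^{(v)}$ are their profiles,
then
\begin{equation}\label{dec}
L_n(k)=\sum_{v\in\cL}L^{(v)}(k-|v|),\qquad
\sum_{v\in\cL}(n_v/n)^q\leq\eps^{q-1},\quad q\geq 1.
\end{equation}
Each of the bounds below with a constant $B$ is proved by induction on $n$. The
finitely many cases $n<1/\eps$ hold trivially when $B$ is large. We write
$C_\eps$ for constants which may depend on $\eps$; the constants $C$ do not.

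The following bound on the height $H_n$ of $T_n$ is known from \cite{HM12}. We
include the short proof.

\begin{lemma}\label{height}
For every $q\geq 1$ there is $B$ such that $\|H_n\|_q\leq Ba_n$ for all $n$.
\end{lemma}
\begin{proof}
Take $\eps=1/2$ and $q>1/\gamma_1$. If $\max_{v\in\cL}|v|>k$, then there is an
internal vertex of size greater than $n/2$ at height $k$. This event has
probability at most $2\mmp\{X_n>k\}$. By the induction hypothesis and
(\ref{dec}),
$$
\|H_n\|_q\ \leq\ 2\|X_n\|_q+B\Big(\me\sum_{v\in\cL}a_{n_v}^q\Big)^{1/q}
\ \leq\ \big(C+2^{1/q-\gamma_1}B\big)a_n.
$$
The right-hand side is at most $Ba_n$ for large $B$.
\end{proof}

\subsection{Arbitrary degrees}
\begin{assertion}\label{lp}
There are $p>1$, $\theta\in(0,1)$ and $B$ such that, for all $n,h\in\mn$,
$$
\Big(\frac1{a_n}\,\me\sum_{k\in\mz}|\Delta_hL_n(k)|^p\Big)^{1/p}
\ \leq\ Bb_n(h/a_n)^\theta.
$$
\end{assertion}
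\begin{proof}
Choose first $p\in(1,1+\eta/2)$ and then $\theta\in(0,\eta/2]$ so small that
$\kappa:=1-1/p+\theta$ satisfies $\kappa p<\eta$ and $p(1-\gamma_2\kappa)>1$.
This is possible because $\gamma_2<1$. With
$N(g):=(\me\sum_k|g(k)|^p)^{1/p}$, we have to prove that
$N(\Delta_hL_n)\leq Bh^\theta na_n^{-\kappa}$.

Let $G:=\me[\Delta_hL_n\mid\cG]$. By (\ref{E2}), the $\ell^p$-norm of
$\Delta_hf_j$ is at most $Ch^\theta a_j^{-\kappa}$. The inequalities of
Minkowski and Jensen give
$$
N(G)^p\ \leq\ Ch^{\theta p}\,\me\Big(\sum_{v\in\cL}n_va_{n_v}^{-\kappa}\Big)^p
\ \leq\ Ch^{\theta p}n^p\,\me\,a_{Z_\tau}^{-\kappa p},
$$
where $Z_0=n$ and $\tau$ is the first time at which $Z$ is at most $\eps n$.
Since $\me\tau\leq Ca_n$, (\ref{Na}) implies that
$\mmp\{a_{Z_\tau}\leq ya_n\}\leq C_\eps y^\eta$ for $y>0$. As $\kappa p<\eta$,
we get $N(G)\leq C_\eps h^\theta na_n^{-\kappa}$.

For independent centred variables and $1\leq p\leq 2$, the von Bahr--Esseen
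inequality \cite{BE} states that $\me|\sum Y_i|^p\leq 2\sum\me|Y_i|^p$. Apply it
to (\ref{dec}), conditionally on $\cG$, and use the induction hypothesis:
\begin{eqnarray*}
N(\Delta_hL_n-G)^p&\leq&8B^ph^{\theta p}\,\me\sum_{v\in\cL}(n_va_{n_v}^{-\kappa})^p\\
&\leq&8\eps^{p(1-\gamma_2\kappa)-1}\,(Bh^\theta na_n^{-\kappa})^p.
\end{eqnarray*}
Choose $\eps$ so that $8\eps^{p(1-\gamma_2\kappa)-1}\leq 2^{-p}$, and then
$B\geq 2C_\eps$.
\end{proof}

\subsection{High moments}
From now on assume (\ref{D}). We use the Burkholder--Rosenthal inequality
(\cite{Burk}, Theorem 21.1). For $p\geq 2$ and a sequence $(Y_t)$ adapted to a
filtration $(\cF_t)$, with $\me_{t-1}:=\me[\,\cdot\mid\cF_{t-1}]$, it gives
\begin{eqnarray}
\Big\|\sum Y_t\Big\|_p&\leq&\Big\|\sum\me_{t-1}Y_t\Big\|_p
+C_p\Big\|\sum\me_{t-1}Y_t^2\Big\|_{p/2}^{1/2}\nonumber\\
&&+\ C_p\Big(\sum\me|Y_t|^p\Big)^{1/p}.\label{ros}
\end{eqnarray}
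If $Y_t\geq 0$, then by H\"older's inequality the second term is bounded by a
multiple of the sum of the other two. The inequality applies in particular to
sums whose terms are independent given $\cG$.

Let $m$ run through $1,2,4,\ldots$, and put
$$
\cL_m:=\{v\in\cL:m/2<n_v\leq m\},\qquad
Q_m(k):=\frac1{a_m}\sum_{v\in\cL_m}n_v\,w\Big(\frac{k-|v|}{a_m}\Big).
$$
Only $m<2\eps n$ need to be considered. We require two bounds for $Q_m$. The
first decays as $m/n\to 0$, and the second is uniform in $\eps$.

\begin{lemma}\label{Q}
There is $\kappa>0$ such that, for all large $p$, all $k\in\mz$ and
$m<2\eps n$,
\begin{eqnarray}
\|Q_m(k)\|_p&\leq&C_\eps\,b_n\,(a_m/a_n)^\kappa,\label{Qa}\\
\|Q_m(k)\|_p&\leq&C\sup_r\|L_n(r)\|_p.\label{Qb}
\end{eqnarray}
\end{lemma}
\begin{proof}
If $a_m>\eps a_n/2$, then (\ref{Qa}) follows from $Q_m(k)\leq n/a_m$. Let
$a_m\leq\eps a_n/2$. By (\ref{potter}), $a_m\leq a_j/2$ and $m\leq j/2$ for all
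$j>\eps n$.

Let $\cF_t$ be generated by the vertices up to height $t$ and their sizes, and
let $R_t$ be the total size of the vertices of $\cL_m$ at height $t$. Their
parents are among the at most $1/\eps$ vertices of size greater than $\eps n$ at
height $t-1$. By (\ref{tagged}) and (\ref{Na}),
$$
\me_{t-1}R_t\ \leq\ C_\eps\,b_n\,(a_m/a_n)^\eta.
$$
Next consider a partition $\lambda$ of some $j\in(\eps n,n]$, and put
$\Theta:=\sum_{i\geq 2}(\lambda_i/j)^\rho$. At most $(2j/m)^\rho\Theta$ of the
parts $\lambda_2,\lambda_3,\ldots$ lie in $(m/2,m]$. If $\lambda_1\leq m$, then
$\Theta\geq 1/2$. Hence the parts in $(m/2,m]$ have total size at most
$4m(n/m)^\rho\Theta$, and (\ref{D}) yields
$$
\me_{t-1}R_t^p\ \leq\ C_\eps\,m^p(n/m)^{\rho p}/a_n.
$$
Apply (\ref{ros}) to $Y_t=a_m^{-1}w((k-t)/a_m)R_t\geq 0$. Since $w\leq 1$ and
$\sum_tw((k-t)/a_m)\leq Ca_m$,
$$
\|Q_m(k)\|_p\ \leq\ C_\eps\big(b_n(a_m/a_n)^\eta+b_m(n/m)^\rho\big).
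$$
Here $b_m(n/m)^\rho\leq b_n(m/n)^{1-\gamma_2-\rho}$. This proves (\ref{Qa}) with
$\kappa:=\min(\eta,(1-\gamma_2-\rho)/\gamma_2)$.

To prove (\ref{Qb}), choose $K$ such that $\mmp\{X_j\leq Ka_j\}\geq 1/2$ for
all $j$. For every real $x$,
$$
\sum_{v\in\cL_m}n_v1_{\{x\leq|v|<x+a_m\}}
\ \leq\ 2\,\me\Big[\sum_{x\leq r\leq x+(K+1)a_m}L_n(r)\,\Big|\,\cG\Big].
$$
The right-hand side has $L^p$-norm at most $Ca_m\sup_r\|L_n(r)\|_p$. Take
$x=k+ia_m$, $i\in\mz$, and use $\sum_i\max_{[i,i+1]}w<\infty$.
\end{proof}

\begin{assertion}\label{high}
There is $\theta\in(0,1)$ with the following property. For every $p\geq 1$ there
is $B$ such that, for all $n,h\in\mn$ and $k\in\mz$,
$$
\|L_n(k)\|_p\ \leq\ Bb_n,\qquad \|\Delta_hL_n(k)\|_p\ \leq\ Bb_n(h/a_n)^\theta.
$$
\end{assertion}
\begin{proof}
Put $\sigma:=1-\gamma_2$ and $\theta:=\min(\eta/2,\kappa/2,\sigma/4)$, with
$\kappa$ from Lemma \ref{Q}. We may assume that $p$ is large, in particular
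$p\geq 4/\sigma$.

By (\ref{E1}), $\me[L_n(k)\mid\cG]\leq C\sum_mQ_m(k)$. Apply (\ref{ros}) to the
non-negative terms in (\ref{dec}). By (\ref{Qa}) and the induction hypothesis,
$$
\|L_n(k)\|_p\ \leq\ C_\eps b_n+CB\Big(\me\sum_{v\in\cL}b_{n_v}^p\Big)^{1/p}
\ \leq\ \big(C_\eps+CB\eps^{\sigma-1/p}\big)b_n.
$$
Choosing $\eps$ small and then $B$ large proves the first inequality. As a
consequence, (\ref{Qb}) becomes
\begin{equation}\label{Qc}
\|Q_m(k)\|_p\ \leq\ Cb_n,\quad\text{with $C$ independent of }\eps.
\end{equation}

We prove the second inequality with new values of $\eps$ and $B$. Put
$d_j:=b_j(h/a_j)^\theta$ and $Y_v:=\Delta_hL^{(v)}(k-|v|)$. We bound the three
terms in (\ref{ros}) for $\sum_{v\in\cL}Y_v$.

\emph{The mean.} By (\ref{E2}),
$$
\sum_{v\in\cL}\big|\me[Y_v\mid\cG]\big|
\ \leq\ C\sum_m(h/a_m)^\theta\big(Q_m(k)+Q_m(k+h)\big).
$$
By (\ref{Qa}) and $\theta<\kappa$, the $L^p$-norm of this sum is at most
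$C_\eps d_n$.

\emph{The variance.} By Lemma \ref{height}, $\mmp\{L_j(r)\neq 0\}\leq
Cw(r/a_j)^2$ for all $r\in\mz$. H\"older's inequality and the induction
hypothesis give, for $j<n$,
\begin{eqnarray*}
\me(\Delta_hL_j(r))^2&\leq&\|\Delta_hL_j(r)\|_p^2\ \mmp\{\Delta_hL_j(r)\neq 0\}^{1/2}\\
&\leq&CB^2d_j^2\big(w(r/a_j)+w((r+h)/a_j)\big).
\end{eqnarray*}
Therefore
$$
\sum_{v\in\cL}\me[Y_v^2\mid\cG]
\ \leq\ CB^2\sum_{m<2\eps n}b_m(h/a_m)^{2\theta}\big(Q_m(k)+Q_m(k+h)\big).
$$
By (\ref{potter}),
$b_m(h/a_m)^{2\theta}\leq b_n(h/a_n)^{2\theta}(m/n)^{\sigma/2}$. In view of
(\ref{Qc}), the $L^{p/2}$-norm of the right-hand side is at most
$CB^2\eps^{\sigma/2}d_n^2$.

\emph{The $p$-th moments.} Since $d_j\leq d_n(j/n)^{\sigma/2}$, the induction
hypothesis and (\ref{dec}) give
$$
\Big(\me\sum_{v\in\cL}|Y_v|^p\Big)^{1/p}\ \leq\ B\eps^{\sigma/2-1/p}d_n
\ \leq\ B\eps^{\sigma/4}d_n.
$$

Altogether, $\|\Delta_hL_n(k)\|_p\leq(C_\eps+CB\eps^{\sigma/4})d_n$. Choose
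$\eps$ with $C\eps^{\sigma/4}\leq 1/2$, and then $B\geq 2C_\eps$.
\end{proof}

\section{Proofs of Theorems \ref{profile} and \ref{sharp}}\label{proofprof}
Put $M_n:=n^{-1}\sum_kL_n(k)\delta_{k/a_n}$. The convergence of the measured
trees implies that $M_n$ converges in law to $M$, jointly with the trees. The
function $\ell_n$ is a probability density which vanishes outside
$[-1/a_n,(H_n+1)/a_n]$. It is the convolution of $M_n$ with a triangular kernel
supported by $[-1/a_n,1/a_n]$.

\begin{proof}[Proof of Theorem \ref{profile}]
(i) Proposition \ref{lp} implies that
$$
\me\int_\mr|\ell_n(t+u)-\ell_n(t)|^p\,dt\ \leq\ C|u|^{\theta p},\qquad u\in\mr.
$$
For $u\in\mz/a_n$ this follows by convexity. For $|u|\leq 1/a_n$ use the case
$h=1$ to bound the derivative of $\ell_n$. The general case follows from these
two.

Let $\psi_u$ be a smooth probability density supported by $[-u,u]$. Then the
$L^p(\mr)$-distance between $\ell_n$ and $\ell_n*\psi_u$ has $p$-th moment at
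most $Cu^{\theta p}$. For fixed $u$ the functions $\ell_n*\psi_u$ are uniformly
bounded and uniformly Lipschitz, and their supports are tight by Lemma
\ref{height}. Hence $(\ell_n*\psi_u)_n$ is tight in $L^p(\mr)$ for every $u$, and
so is $(\ell_n)$. In any subsequential limit, taken jointly with the trees, the
limit of $\ell_n$ is a density of $M$. This determines the limit and proves (i).

(ii) In the same way, Proposition \ref{high} gives
$\|\ell_n(t)\|_p\leq C_p$ and
$\|\ell_n(t)-\ell_n(t')\|_p\leq C_p|t-t'|^\theta$ for every $p$. Fix
$\theta'\in(0,\theta)$. By Kolmogorov's criterion, the $\theta'$-H\"older norm of
$\ell_n$ on $[r,r+1]$ has moments of all orders which are bounded uniformly in
$n$ and $r$. Since the supports are tight, $(\ell_n)$ is tight for the uniform
norm on $\mr$, and its limit points are H\"older continuous. The limit is
identified as in (i).

Finally, $W_n/b_n=\max_t\ell_n(t)$. By the Cauchy--Schwarz inequality,
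$$
\me(W_n/b_n)^q\ \leq\ \sum_{r\geq 0}
\Big(\me\max_{[r,r+1]}\ell_n^{2q}\Big)^{1/2}\,\mmp\{H_n+1\geq ra_n\}^{1/2}.
$$
By Lemma \ref{height} this is bounded in $n$ for every $q$. Hence all moments
converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For an interval $J$ we have $M_n(J)\leq(W_n/b_n)(|J|+1/a_n)$. By Skorohod's
representation and the portmanteau theorem, it suffices to show that
$\sup_JM(J)/|J|=\infty$ almost surely.

We use the construction of $\mathcal T$ from a fragmentation process
(\cite{HM04} and \cite{Ber}, Chapter 3). Choose a set
$A\subset\{\sum_is_i^\rho=\infty\}$ with $0<\nu(A)<\infty$. Up to a time change,
the dislocations of a tagged fragment form a Poisson point process with
intensity $\nu$, so there is a first one with ratios $s\in A$. Let it occur at
height $t$ and affect a fragment of mass $x$. Given $(t,x,s)$, the subtrees above
this branch point are independent copies of $\mathcal T$, with masses multiplied
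by $xs_i$ and distances by $(xs_i)^\gamma$.

Choose $K$ with $\me M([0,K])\geq 1/2$. Then, for $y>0$,
$$
M([t,t+K(xy)^\gamma])\ \geq\ x\sum_{i:\,s_i\leq y}s_i\vartheta_i,
$$
where the $\vartheta_i$ are independent copies of $M([0,K])\in[0,1]$. Put
$\Sigma(y):=\sum_{i:\,s_i\leq y}s_i$. The ratio $\Sigma(y)/y^\gamma$ is unbounded
as $y\downarrow 0$. Otherwise a summation over dyadic ranges would give
$\sum_is_i^\rho<\infty$, because $\rho>1-\gamma$. Take $y_l\downarrow 0$ with
$\Sigma(y_l)/y_l^\gamma\to\infty$. Given $s$, each of the events
$$
\Big\{\sum_{i:\,s_i\leq y_l}s_i\vartheta_i\ \geq\ \Sigma(y_l)/4\Big\}
$$
has probability at least $1/3$. By Fatou's lemma and Kolmogorov's zero--one law,
infinitely many of them occur almost surely. The assertion follows.
\end{proof}

\section{Coalescents and sampling consistent trees}\label{appl}
Let $\Lambda$ be a finite measure on $(0,1)$. In the $\Lambda$-coalescent
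\cite{Pit,Sag}, any $k\geq 2$ out of $n$ blocks merge at rate
$\int x^{k-2}(1-x)^{n-k}\Lambda(dx)$. Let $g_n$ be the total rate of collisions
among $n$ blocks, and let $X_n$ be the number of collisions needed to reduce $n$
blocks to one. The jump chain of the number of blocks satisfies (\ref{mix}) with
$e=1$, $\omega(dx)=x^{-2}\Lambda(dx)$ and $A_n(1)=g_n$. Theorem \ref{llt} and
Proposition \ref{binom} therefore give a local version of the limit theorems in
\cite{GIM,HM11,IM}.

\begin{thm}\label{coal}
Suppose that $\int_{[x,1)}y^{-2}\Lambda(dy)$ varies regularly at $0$ with index
$-\gamma\in(-1,0)$, and that $\Lambda([1-x,1))=O(x^\alpha)$ as $x\downarrow 0$
for some $\alpha>0$. Then
$$
\sup_{k}\big|g_n\mmp\{X_n=k\}-f(k/g_n)\big|\ \to\ 0,
$$
where $f$ is the density of $\int_0^\infty e^{-\gamma U_t}dt$ and $U$ has
Laplace exponent $s\mapsto\int(1-(1-x)^s)x^{-2}\Lambda(dx)$.
\end{thm}

This covers all $\beta(a,b)$-coalescents with $1<a<2$ and $b>0$, with
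$\gamma=2-a$.

Now let $\nu$ be a dislocation measure. Under $\mmp_s$, throw $n$ balls
independently into boxes with probabilities $s_1,s_2,\ldots$ The sampling
consistent tree associated with $\nu$ (see \cite{HMPW}) is defined by letting
$\lambda^{(n)}$ be the ranked occupation numbers under $\int\mmp_s\,\nu(ds)$,
conditioned on at least two boxes being occupied. The conditioning event has
measure
$$
a_n\ :=\ \int\Big(1-\sum_is_i^n\Big)\nu(ds),\quad n\geq 2.
$$

\begin{thm}\label{cons}
Suppose that $\nu\{s_1\leq 1-x\}$ varies regularly at $0$ with index
$-\gamma\in(-1,0)$, and that $\int\sum_{i\geq 2}s_i^{\rho'}\nu(ds)<\infty$ for
some $\rho'<1$. Then the conclusions of Theorem \ref{llt} (for the height of a
random leaf) and of Theorem \ref{profile}\,(i) hold. If, moreover,
\begin{equation}\label{Dnu}
\int\Big(\sum_{i\geq 2}s_i^\rho\Big)^p\nu(ds)\ <\ \infty
\end{equation}
for some $\rho\in(0,1-\gamma)$ and all large $p$, then the conclusions of
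Theorem \ref{profile}\,(ii) hold. Both integrability conditions are automatic if
$\nu$ is carried by sequences with a bounded number of non-zero terms.
\end{thm}
\begin{proof}
Following the first ball shows that the chain (\ref{tagged}) satisfies
(\ref{mix}) with $e=0$, $A_n(1)=a_n$ and
$\omega=\int\sum_is_i\delta_{1-s_i}\,\nu(ds)$. As $x\downarrow 0$,
$$
\omega([x,1))=\nu\{s_1\leq 1-x\}+O(1),\qquad \omega([1-x,1))=O(x^{1-\rho'}+x).
$$
Hence $a_n$ varies regularly with index $\gamma$, and Proposition \ref{binom}
gives (\ref{N}) and (\ref{S}). Condition (\ref{HT}) follows from the law of large
numbers and dominated convergence, since $\me_s(1-\lambda_1/n)\leq 1-s_1$.

To verify (\ref{D}), let $N_i$ be the number of balls in box $i$. Then
$$
\sum_{i\geq 2}(\lambda_i/n)^\rho\ \leq\ \sum_{i\geq 2}(N_i/n)^\rho.
$$
The right-hand side increases when balls are added. At the cost of a factor $2$
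in the $p$-th moment, we may thus take the $N_i$ to be independent Poisson
variables with means $2ns_i$. Then $\me(N_i/n)^\rho\leq(2s_i)^\rho$, and
$\me(N_i/n)^{\rho p}\leq Cs_i$ for $p\geq 1/\rho$. By (\ref{ros}),
$$
\me_s\Big(\sum_{i\geq 2}(\lambda_i/n)^\rho\Big)^p
\ \leq\ C\Big(\sum_{i\geq 2}s_i^\rho\Big)^p+C(1-s_1).
$$
Integration with respect to $\nu$ gives (\ref{D}). The last assertion follows
from $s_i\leq 1-s_1$ for $i\geq 2$ and from $\int(1-s_1)^q\nu(ds)<\infty$ for
$q>\gamma$.
\end{proof}

For binary sampling consistent trees, therefore, regular variation of $\nu$ is
the only assumption needed. The profile converges uniformly to a H\"older
continuous local time, and the width divided by $n/a_n$ converges with all its
moments. Examples are the beta-splitting trees of Aldous \cite{Ald96} with
$-2<\beta<-1$, for which $\gamma=-\beta-1$, and Ford's alpha trees \cite{Ford}
with $0<\alpha<1$, for which $\gamma=\alpha$. Their dislocation measures are
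given in \cite{HMPW}.

\section{Possible generalizations}\label{general}
Conditions (\ref{N}) and (\ref{S}) are sufficient, and we do not claim that they
are necessary. Theorem \ref{lltbar} shows that (\ref{H}) alone does not imply a
local limit theorem.

Theorems \ref{profile}\,(ii) and \ref{sharp} leave open the case in which
$\inf\{\rho:\sum_is_i^\rho<\infty\}$ equals $1-\gamma$. The stable trees of index
in $(1,2)$ belong to this case, and their local times have jumps \cite{Kers}. It
would be interesting to strengthen Theorem \ref{profile}\,(i) to convergence in
the Skorohod topology for a general class of such trees.

We have not tried to optimize the H\"older exponent of $\ell$. For $\gamma=1/2$
and Brownian local time the critical exponent is $1/2$. The variance term in the
proof of Proposition \ref{high} suggests the value $(1-\gamma)/(2\gamma)$ for
regular binary splitting rules with $\gamma>1/3$.

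Finally, the averaging inequality (\ref{mean}) does not depend on the
monotonicity of the chain. It may therefore be useful for the chains with upward
jumps studied in \cite{BK}, and for the associated trees.

\end{document}
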